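# A short elementary proof of the Kupavskii–Zakharov intersection theorem for permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii and Zakharov proved that a family of permutations of $[n]$ has at most $(n-t)!$ members if it is $t$-intersecting and $t\le cn/\log^2 n$, or if it avoids intersection $t-1$ and $t\le c(n/\log n)^{1/3}$. We give one short, self-contained proof of both statements, including their explicit constants and their stability bound. For $t$-intersecting families the proof works for $t$ linear in $n$. It uses four terms of inclusion–exclusion and two extremal choices. It needs no spread lemma, sunflower bound, hypercontractivity or representation theory, and it contains no induction or iterative procedure.

## 1. Introduction

We identify a permutation $\sigma\in S_n$ with its set of *cells* $\{(i,\sigma(i)):i\in[n]\}\subseteq[n]^2$. A family $\mathcal P\subseteq S_n$ is *$t$-intersecting* if $|\sigma\cap\pi|\ge t$ for all $\sigma,\pi\in\mathcal P$. It *avoids intersection $t-1$* if $|\sigma\cap\pi|\ne t-1$ for all $\sigma,\pi\in\mathcal P$. It is *trivial* if some $t$ cells lie in all its members. A trivial family has at most $(n-t)!$ members.

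The main theorem of Kupavskii and Zakharov is the following.

**Theorem A** ([KZ, Theorem 2]). *Let $1\le t\le n$ and $\mathcal P\subseteq S_n$.*

*(i) If $\mathcal P$ is $t$-intersecting and $n>2^{22}t\log_2^2n$, then $|\mathcal P|\le(n-t)!$. If moreover $\mathcal P$ is non-trivial, then $|\mathcal P|\le\frac23(n-t)!$.*

*(ii) If $\mathcal P$ avoids intersection $t-1$, $n>2^{25}t^2\log_2^2n$ and $n>2^{10}t^3\log_2n$, then $|\mathcal P|\le(n-t)!$.*

### Known results and proofs

Deza and Frankl [DF] proved the bound $(n-t)!$ for $t=1$ and conjectured it for $t$-intersecting families with $n\ge n_0(t)$. Ellis, Friedgut and Pilpel [EFP] proved the conjecture, Ellis [E] proved stability, and Ellis and Lifshitz [EL] proved the version with a forbidden intersection. These works use the representation theory of $S_n$.

The proof of Theorem A in [KZ] rests on the spread lemma of Alweiss, Lovett, Wu and Zhang [ALWZ]. It iteratively decomposes the family into spread pieces. It then simplifies the resulting approximation by a second iteration, now called peeling, which uses the improved sunflower bound.

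Wider ranges have since been obtained.

- Keller, Lifshitz, Minzer and Sheinfeld [KLMS] treated $t$-intersecting families for $n\ge Ct$, using hypercontractivity for global functions and an induction.
- Wen and Lv [WL] obtained sharp stability for $n\ge400t$, using spread approximation, peeling and $t$-covers.
- After work of Kupavskii [K] and Saengrungkongka [S], Keller, Kupavskii, Lifshitz and Sheinfeld [KKLS] determined the maximum size of a $t$-intersecting family for all $t$ and all large $n$, by developing spread approximation further.
- Keller, Lifshitz and Sheinfeld [KLS] extended (ii) to $t\le cn/\log n$, using both hypercontractivity on $S_n$ and the spread lemma.

### What is new

We prove the following statement from first principles.

**Theorem 1.** *Let $n\ge2$ and $t\ge1$, and let $\mathcal P\subseteq S_n$ be non-trivial.*

*(i) If $\mathcal P$ is $t$-intersecting and $n\ge\max\{1000t,\,2^{22}\}$, then $|\mathcal P|<\frac23(n-t)!$.*

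*(ii) If $\mathcal P$ avoids intersection $t-1$ and $n\ge1250\,t(t+2)^2\ln n$, then $|\mathcal P|<(n-t)!$.*

Theorem 1 implies Theorem A. The case $n=1$ is obvious, and for $n\ge2$ the implication for (i) is immediate. For (ii), the quantity $1250\,t(t+2)^2\ln n$ is at most $2^{10}t^3\log_2n$ when $t\ge40$, and at most $2^{25}t^2\log_2^2n$ when $t<40$.

The contribution is the proof, not the range of parameters. Two arguments replace the machinery listed above.

1. **Inclusion–exclusion replaces the spread lemma and hypercontractivity.** Four factorial moments show that two nearly uniform random sets can meet in exactly $\ell$ cells (Section 2). The case $\ell>0$ is no harder than $\ell=0$, so (i) and (ii) are proved together.
2. **One extremal choice replaces the decomposition, the peeling and the induction.** We choose a pair of subfamilies with the largest weighted product of sizes (Section 4). This produces $t$ cells common to almost all members of both subfamilies, and then forces both subfamilies to equal $\mathcal P$.

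Several ingredients are borrowed, and we prove them here too. The cores of Section 3 are the homogeneous restrictions of [KZ], chosen by maximization as in [KLMS]. The principle that cores share $t$ cells comes from [KZ], as does the homogeneity parameter $1+\Theta(1/t)$ for (ii). The concluding use of derangements follows [E, KZ]. The upgrading of a popular cell to an almost common one is done by induction in [KLMS]. Our product weight is in the spirit of the density increment of Frankl and Rödl [FR].

**Notation.** We write $(x)_j=x(x-1)\cdots(x-j+1)$, with $(x)_0=1$. A *partial permutation* is a subset of a permutation. For $F\subseteq S_n$ and a set $S$ of cells, let $F[S]=\{\sigma\in F:S\subseteq\sigma\}$. If $S$ is a partial permutation, put
$$\mu_S(F)=\frac{|F[S]|}{(n-|S|)!}\le1 .$$

## 2. Intersections of nearly uniform random sets

**Lemma 2.** *Let $\ell\ge0$ be an integer and let $\alpha_1,\alpha_2$ be independent random subsets of $[n]^2$. Suppose that for $i=1,2$, for $\ell\le j\le\ell+3$, and for every set $U$ of $j$ cells,*
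$$\Pr(U\subseteq\alpha_i)\le1.15\,n^{-j}\qquad\text{and}\qquad0.975\,n^j\le\mathbb E\big[(|\alpha_i|)_j\big]\le n^j .$$
*Then $|\alpha_1\cap\alpha_2|=\ell$ with positive probability.*

*Proof.* Put $X=|\alpha_1\cap\alpha_2|$ and $u=1.15$. Fix $j$ with $\ell\le j\le\ell+3$. For a $j$-tuple $x$ of cells, let
$$f_i(x)=n^j\Pr(x_1,\dots,x_j\text{ are distinct elements of }\alpha_i).$$
Over all $n^{2j}$ tuples, the average of $f_i$ is $n^{-j}\,\mathbb E[(|\alpha_i|)_j]\in[0.975,1]$. By independence, the average of $f_1f_2$ is $\mathbb E[(X)_j]$. Since $0\le f_i\le u$, we have $(u-f_1)(u-f_2)\ge0$ and
$$u(f_1+f_2-u)\le f_1f_2\le uf_1 .$$
Averaging gives $0.8u\le\mathbb E[(X)_j]\le u$.

Now consider the classical Bonferroni polynomial
$$
\begin{aligned}
p(X)&=(X)_\ell-(X)_{\ell+1}+\tfrac12(X)_{\ell+2}-\tfrac16(X)_{\ell+3}\\
&=\tfrac16\,(X)_\ell\,(\ell+1-X)(\ell+2-X)(\ell+3-X).
\end{aligned}
$$
The first line gives $\mathbb E\,p(X)\ge u\,(0.8-1+0.4-\tfrac16)>0$. The second shows that $p\le0$ at every non-negative integer other than $\ell$. Hence $\Pr(X=\ell)>0$. ∎

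## 3. Cores

From now on, $n$, $t$ and $\mathcal P$ satisfy the hypotheses of case (i) or case (ii) of Theorem 1. In both cases $t\le n/1000$. Set
$$(k,d)=\begin{cases}(3,\,20)&\text{in case (i)},\\(t+2,\,t)&\text{in case (ii)},\end{cases}\qquad\quad\tau=e^{1/(10k)},\qquad q=\frac n{40k}-k .$$
The lower bounds on $n$ were chosen to ensure that
$$\tau^{-q}\le\tau^{-t}\,n^{-2d-1}.\tag{1}$$
Indeed, (1) is equivalent to $40k(k+t)+400k^2(2d+1)\ln n\le n$.

- In case (i), $\ln n\le4\cdot10^{-6}n$. The left side is $360+120t+147600\ln n\le360+0.12n+0.6n<n$.
- In case (ii), $\ln n>2$. The left side is at most $80k^2+1200k^2t\ln n\le1250k^2t\ln n\le n$.

Call a family $F\subseteq\mathcal P$ *large* if
$$\max_S\ \tau^{-|S|}\mu_S(F)\ge\tau^{-q},$$
where $S$ ranges over all partial permutations, including the empty one. A *core* of a large family is a set $S$ attaining this maximum. A core has at most $q$ cells, because $\mu_S(F)\le1$. It is contained in a member of $F$, because $\mu_S(F)>0$.

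**Lemma 3.** *Let $F_1,F_2\subseteq\mathcal P$ be large, with cores $S_1,S_2$. Then $|S_1\cap S_2|\ge t$. In particular, some member of $F_1$ contains at least $t$ cells of $S_2$.*

*Proof.* Put $m=n-q-k=(1-\frac1{40k})n$. For $0\le j\le k$ we have
$$n^j\ge(n-|S_i|)_j\ge m^j\ge0.975\,n^j.\tag{2}$$
If $U$ is a set of $j\le k$ cells outside $S_i$, then
$$\frac{|F_i[S_i\cup U]|}{|F_i[S_i]|}\le\frac{\tau^j}{(n-|S_i|)_j}\le\Big(\frac\tau m\Big)^j.\tag{3}$$
This follows from the definition of a core if $S_i\cup U$ is a partial permutation. Otherwise the left side is zero.

Discard from $F_i[S_i]$ every member containing a cell of $S_{3-i}\setminus S_i$. By (3), the discarded fraction is at most $q\tau/m\le\tau/119<0.01$. Choose $\sigma_i$ uniformly from the remaining members, independently for $i=1,2$, and put $\alpha_i=\sigma_i\setminus S_i$. Then
$$|\sigma_1\cap\sigma_2|=|S_1\cap S_2|+|\alpha_1\cap\alpha_2|.$$
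By (2) and (3), every set $U$ of $j\le k$ cells satisfies
$$\Pr(U\subseteq\alpha_i)\le\frac{e^{0.1}}{0.99\cdot0.975}\,n^{-j}\le1.15\,n^{-j}.$$
Since $|\alpha_i|=n-|S_i|$, this bound and (2) show that Lemma 2 applies for every $0\le\ell\le k-3$.

Suppose that $|S_1\cap S_2|<t$. In case (i), taking $\ell=0$ gives two members of $\mathcal P$ sharing fewer than $t$ cells. In case (ii), taking $\ell=t-1-|S_1\cap S_2|$ gives two members sharing exactly $t-1$ cells. Either way we have a contradiction. ∎

## 4. Finding the $t$ cells

**Proposition 4.** *If $|\mathcal P|\ge\frac23(n-t)!$, then $|\mathcal P[T]|\ge0.98|\mathcal P|$ for some set $T$ of $t$ cells.*

*Proof.* For disjoint sets $A,B$ of cells, let
$$F=\{\sigma\in\mathcal P[A]:\sigma\cap B=\emptyset\},\qquad G=\{\sigma\in\mathcal P[B]:\sigma\cap A=\emptyset\}.$$
Choose $A$ and $B$ to maximize
$$W=|F|\,|G|\,(n/10)^{|A|+|B|}.$$
The choice $A=B=\emptyset$ shows that $W\ge|\mathcal P|^2\ge\frac49(n-t)!^2$.

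**Step 1: a dichotomy for cells.** Let $a_x$ and $b_x$ be the fractions of the members of $F$ and of $G$, respectively, that contain the cell $x$. Call $x$ *heavy* if $a_x,b_x\ge1-20/n$. No cell of $A\cup B$ is heavy. We claim that
$$\text{every cell }x\notin A\text{ is heavy or satisfies }a_x\le20/n.\tag{4}$$
For $x\in B$ we have $a_x=0$. For $x\notin A\cup B$, adding $x$ to $A$ or to $B$ cannot increase $W$, so
$$a_x(1-b_x)\le10/n\qquad\text{and}\qquad b_x(1-a_x)\le10/n .$$
If $b_x\le\frac12$, the first inequality gives $a_x\le20/n$. If $b_x>\frac12$, the second gives $a_x\ge1-20/n\ge\frac12$, and then the first gives $b_x\ge1-20/n$. This proves (4).

**Step 2: a density bound.** Let $T$ consist of $t$ heavy cells if there are that many, and of all heavy cells otherwise. Put $h=|T|$. Since $20t/n\le0.02$, the union bound gives
$$|F[T]|\ge0.98|F|,\qquad|G[T]|\ge0.98|G|.\tag{5}$$
In particular, $A\cup T$ and $B\cup T$ are partial permutations. Put $\varphi=\mu_{A\cup T}(F)$ and $\gamma=\mu_{B\cup T}(G)$. Both are at most $1$.

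For $N=n-h$ and $0\le s\le N$ we have $(N)_s\ge(N!)^{s/N}\ge(N/e)^s\ge(0.3n)^s$. Hence
$$\varphi\ge\frac{0.98\,|F|\,(0.3n)^{|A|}}{(n-h)!},\qquad\gamma\ge\frac{0.98\,|G|\,(0.3n)^{|B|}}{(n-h)!}.$$
Multiplying these inequalities, we obtain
$$\varphi\gamma\ \ge\ 0.98^2\cdot3^{|A|+|B|}\,\frac W{(n-h)!^2}\ \ge\ 0.4\cdot3^{|A|+|B|}\,n^{-2(t-h)}.\tag{6}$$
If $h=t$, then (6) forces $A=B=\emptyset$. Then $F=\mathcal P$, and (5) proves the proposition.

**Step 3: the case $h<t$ is impossible.** In this case $T$ contains all heavy cells. We first note that $t-h\le d$. This is obvious in case (ii). In case (i), choose $\sigma\in F$ and $\pi\in G$ uniformly and independently. Since $b_x=0$ for $x\in A$, (4) gives
$$t\le\mathbb E|\sigma\cap\pi|=\sum_xa_xb_x\le h+\frac{20}n\sum_xb_x=h+20 .$$

Now (6), (1) and the inequality $\tau<3$ show that both $\tau^{-|A\cup T|}\varphi$ and $\tau^{-|B\cup T|}\gamma$ are at least
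$$0.4\,\tau^{-t}n^{-2d}\ge2\tau^{-q}.$$
So $G$ is large, and so is every subfamily of $F[T]$ containing at least half of its members.

Let $S$ be a core of $G$. It lies in a member of $G$, so it is disjoint from $A$. By (4), at most $q\cdot\frac{20}n|F|\le\frac16|F|$ members of $F$ contain a cell of $S\setminus T$. By (5), deleting these from $F[T]$ leaves at least half of $F[T]$, which is a large family. Every member of this family meets $S$ only inside $T$, hence in fewer than $t$ cells. This contradicts Lemma 3. ∎

## 5. Proof of Theorem 1

We may assume that $|\mathcal P|\ge\frac23(n-t)!$, since otherwise there is nothing to prove. Proposition 4 gives a partial permutation $T$ of size $t$ with
$$|\mathcal P[T]|>0.65\,(n-t)!.\tag{7}$$
As $\mathcal P$ is non-trivial, the family $Q=\mathcal P\setminus\mathcal P[T]$ is non-empty. Fix $\pi\in Q$.

For every partial permutation $U$ with $|U|\le n-5$,
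$$\big|\{\sigma\in S_n:\ U\subseteq\sigma,\ \ \sigma\cap\pi=U\cap\pi\}\big|\ge0.36\,(n-|U|)!.\tag{8}$$
To see this, delete the rows and columns of $[n]^2$ that meet $U$. Extend the surviving cells of $\pi$ to a bijection between the remaining $N=n-|U|$ rows and columns. The number of bijections disjoint from this one is the derangement number $N!\sum_{i=0}^N(-1)^i/i!\ge\frac{11}{30}N!$. Each of them, together with $U$, is counted in (8).

**Case (i).** Apply (8) with $U=T$. Since $|T\cap\pi|<t$, none of the permutations counted there belongs to $\mathcal P$. Thus $|\mathcal P[T]|\le0.64\,(n-t)!$, contradicting (7).

**Case (ii).** Suppose that $Q$ is large, with core $S$. Since $S$ lies in a member of $Q$, we have $|S\cap T|<t$. At most $q\,(n-t-1)!\le0.01\,(n-t)!$ members of $\mathcal P[T]$ contain a cell of $S\setminus T$. By (7), the other members form a family with $\mu_T>0.6$, which is large by (1). They all meet $S$ in fewer than $t$ cells, contradicting Lemma 3.

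So $Q$ is not large. Taking $S=\emptyset$ in the definition and using (1), we get
$$|Q|<\tau^{-q}\,n!\le n^{-2t-1}\,n!\le\frac{(n-2t)!}n .$$

At least $n-2t$ cells of $\pi$ share no row or column with a cell of $T$. Add $t-1-|T\cap\pi|$ of them to $T$. This gives a partial permutation $U\supseteq T$ with $|U|<2t$ and $|U\cap\pi|=t-1$. The permutations counted in (8) contain $T$ and meet $\pi$ in exactly $t-1$ cells, so none of them belongs to $\mathcal P$. Therefore
$$|\mathcal P|=|\mathcal P[T]|+|Q|\le(n-t)!-0.36\,(n-2t)!+\frac{(n-2t)!}n<(n-t)!.$$
This proves Theorem 1, and with it Theorem A. ∎
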